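\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\bK{\mathbf{K}}
\newcommand\bM{\mathbf{M}}
\newcommand\GG{\mathbb{G}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\frT{\mathfrak{T}}
\newcommand\frg{\mathfrak{g}}
\newcommand\dG{\widehat{G}}
\newcommand\Qlbar{\overline{\mathbb{Q}}_{\ell}}
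\newcommand\xch{\mathbb{X}^{*}}
\newcommand\Ad{\textup{Ad}}
\newcommand\Aut{\textup{Aut}}
\newcommand\Bun{\textup{Bun}}
\newcommand\End{\textup{End}}
\newcommand\Gal{\textup{Gal}}
\newcommand\Gr{\textup{Gr}}
\newcommand\Hk{\textup{Hk}}
\newcommand\Hom{\textup{Hom}}
\newcommand\IC{\textup{IC}}
\newcommand\Rep{\textup{Rep}}
\newcommand\Tr{\textup{Tr}}
\newcommand\triv{\textup{triv}}
\newcommand\upH{\textup{H}}
\newcommand\pH{{}^{\textup{p}}\textup{H}}
\newcommand\incl{\hookrightarrow}
\newcommand\isom{\stackrel{\sim}{\to}}
\newcommand\hl{\overleftarrow{h}}
\newcommand\hr{\overrightarrow{h}}
\newcommand\onu{\overline{\nu}}

\title{Rigid Hecke eigensheaves and the hard Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yun's theorem that a rigid geometric automorphic datum carries a weak Hecke eigensheaf whose eigen local systems are semisimple. The proof applies the hard Lefschetz theorem to a Lefschetz operator which is zero. It needs no hypothesis on the center of the group.
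\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note is about the step of the rigidity method in which an automorphic sheaf is turned into a local system on a curve.

\subsection{The goal}
Let $G$ be a quasi-split reductive group over the function field of a curve $X$. A geometric automorphic datum, in the sense of Yun \cite{Y}, specifies a moduli stack of $G$-torsors on $X$ with level structures, and a category of equivariant sheaves on it. In the rigid situation each component of the stack has only one orbit that can support such sheaves, and only one irreducible sheaf on that orbit. The main theorem of \cite{Y} (Theorem 4.4.2 there) says that these sheaves form a weak Hecke eigensheaf, and that its eigenvalues are semisimple local systems.

For formal reasons, a Hecke operator multiplies these sheaves by some \emph{complex} on the curve. The work lies in showing that this complex is lisse, sits in degree zero, and is semisimple. Our goal is to do this with as little geometry as possible.

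\subsection{Earlier work}
The method goes back to the construction of Kloosterman sheaves by Heinloth, Ng\^o and Yun \cite{HNY}. Yun used it in \cite{Y-motive} to produce motives with exceptional Galois groups, and put it in general form in \cite{Y}; see \cite{Y-AWS} for a survey. The general theorem is applied to hypergeometric sheaves in \cite{KY} and \cite{KXY}, and Jakob and Yun \cite{JY} extend the framework to categories with several irreducible objects. A related exactness theorem, for Hecke functors on the tempered automorphic category, is due to F{\ae}rgeman and Raskin \cite{FR}.

In \cite[Lemmas 4.4.6 and 4.4.7]{Y} the three properties have three separate proofs. Lisseness comes from universal local acyclicity. Concentration in degree zero comes from Artin's vanishing theorem, once a certain open part of the affine Grassmannian is known to be ind-affine; this takes a study of isomorphism ind-schemes and of torsors under the center, and a finiteness hypothesis on the latter. Semisimplicity comes from the decomposition theorem.

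\subsection{Main result}
Theorem \ref{th:main} below is Yun's theorem with the hypothesis on the center removed. The ground field is any algebraically closed field, and the character sheaves are arbitrary.

\subsubsection{The method}
A stalk of the eigenvalue is, up to a multiplicity, the cohomology of a perverse sheaf on an affine Schubert variety. This sheaf is extended by zero from the open set where the modified torsor lies in the distinguished orbit. The determinant line bundle is ample on the Schubert variety. It is torsion on the open set, because the orbit has finite stabilizers. So the Lefschetz operator is zero, while its $i^{\textup{th}}$ power is a bijection from degree $-i$ to degree $i$. Only degree zero survives.

Thus the theorem of Beilinson, Bernstein, Deligne and Gabber, whose semisimplicity part is already needed in \cite{Y}, settles two of the three properties at once, and no affineness has to be proved. The remaining property is formal, since a complex which has a dual is lisse.

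\subsubsection{Character sheaves of infinite order}
The argument of \S\ref{s:eigen} is complete when the character sheaves have finite order, as they do for every datum that comes from a finite field. The statement in \cite{Y} also allows, for instance, Kummer sheaves of infinite order. These are not defined over any finitely generated field, so the reduction to a finite field made there does not apply to them as it stands. Appendix \ref{a:inf} treats this additional case and is not used otherwise.

\subsubsection{Sources of the ideas}
The formal steps in \S\ref{ss:formal} are Yun's, and the cleanness argument in Lemma \ref{l:clean} follows \cite{HNY} and \cite{Y}; we include the proofs. Playing hard Lefschetz against a vanishing Lefschetz operator is a known device for generic vanishing on abelian varieties, see Bhatt--Schnell--Scholze \cite{BSS} and Esnault--Kerz \cite{EK}. Our contribution is to apply it to Hecke operators, through Lemma \ref{l:det}. The duality in Lemma \ref{l:lisse} appears in \cite[Lemma 4.3.3]{Y} for eigenvalues already known to be local systems; using it to invert specialization maps is the idea of Xue's work on shtukas \cite{Xue}. The appendix follows the deformation strategy of Drinfeld \cite{Dr} and of \cite{EK}.

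\section{Automorphic sheaves and Hecke operators}\label{s:setup}
This section only fixes the definitions from \cite[\S2.6, \S2.7, \S4.2, \S4.3]{Y} that enter the statement of the theorem. The field $k$ is algebraically closed, $\ell$ is a prime invertible in $k$, sheaves have coefficients in $\Qlbar$, and functors are derived.

\subsection{Automorphic sheaves}

\subsubsection{The group}
Let $X$ be a smooth projective connected curve over $k$, and $\GG$ a connected reductive group over $k$ with Lie algebra $\frg$ and dual group $\dG$. Let $X'\to X$ be a tamely ramified Galois cover whose group $\Gamma$ acts on $\GG$, hence on $\dG$, by pinned automorphisms. This defines a quasi-split form $G$ of $\GG$ over $k(X)$. Let $S\subset X$ be a finite set containing the branch points, $U=X-S$, and $U'\subset X'$ the preimage of $U$. We fix a model $\cG$ of $G$ over $X$ whose pullback to $U'$ is $\GG\times U'$.

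\subsubsection{The datum}
A geometric automorphic datum $(\Omega,\bK_{S},\cK_{S},\iota_{S})$ consists of a subgroup $\bK_{y}$ of finite codimension in a parahoric subgroup for each $y\in S$, rank one character sheaves on these subgroups, and a compatible geometric central character. After a choice of sufficiently small normal subgroups $\bK^{+}_{y}\lhd\bK_{y}$, it provides the following objects.
\begin{itemize}
\item The stack $\Bun^{+}$ of $\cG$-torsors on $X$ with $\bK^{+}_{S}$-level structures. It is the disjoint union of open substacks $\Bun^{+}_{\alpha}$, indexed by the coinvariants $\alpha\in\xch(Z\dG)_{\Gamma}$.
\item A group scheme $\bM$ of finite type over $k$, acting on each $\Bun^{+}_{\alpha}$. The action combines twisting by torsors under the center of $\cG$ with changing the level structures by $\bK_{S}/\bK^{+}_{S}$.
\item A rank one character sheaf $\cK$ on $\bM$. This is a rank one local system together with an associative and unital isomorphism between $\cK\boxtimes\cK$ and the pullback of $\cK$ under multiplication.
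\end{itemize}
In \cite{Y} the last two are written $\bM_{S}$ and $\cK_{S,\Omega}$. For a scheme $T$ of finite type over $k$, let $D_{\alpha}(T)$ be the derived category of $(\bM,\cK)$-equivariant constructible complexes on $T\times\Bun^{+}_{\alpha}$ that are extended by zero from an open substack of finite type. We write $D_{\alpha}$ when $T$ is a point.

\subsubsection{Relevant orbits}
A point $\cE\in\Bun^{+}(k)$ has a stabilizer $A_{\cE}$, the group scheme of pairs $(m\in\bM,\ m\cdot\cE\isom\cE)$. The point $\cE$, and its $\bM$-orbit, are called \emph{relevant} if the pullback of $\cK$ to the neutral component of $A_{\cE}$ is constant.

\subsection{Hecke operators}

\subsubsection{One point}
The stack $\Hk$ classifies quadruples $(x',\cE_{1},\cE_{2},\tau)$, with $x'\in U'$ lying over $x\in U$, with $\cE_{1},\cE_{2}\in\Bun^{+}$, and with $\tau$ an isomorphism between $\cE_{1}$ and $\cE_{2}$ over $X-\{x\}$. Write $\pi,\hl,\hr$ for the projections to $x',\cE_{1},\cE_{2}$. Each of $\pi\times\hl$ and $\pi\times\hr$ is, locally for the smooth topology, a trivial fibration in the affine Grassmannian $\Gr$ of $\GG$. Under such a trivialization, the kernel $\IC^{\Hk}_{V}$ attached to $V\in\Rep(\dG)$ by the geometric Satake equivalence is pulled back from $\Gr$. For irreducible $V$ it comes from the intersection complex of an affine Schubert variety. The group $\bM$ acts on $\Hk$ through $\cE_{1}$ and $\cE_{2}$ simultaneously, and $\IC^{\Hk}_{V}$ is invariant. The Hecke operator is
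\begin{equation*}
\frT_{V}(\cA)=(\pi\times\hr)_{!}(\hl^{*}\cA\otimes\IC^{\Hk}_{V}).
\end{equation*}

\subsubsection{Several points}
Let $I$ be a finite set, and let $V_{I}$ be a representation of $\dG^{I}$ on which the diagonal copy of $Z\dG$ acts by a character $\nu$, with image $\onu\in\xch(Z\dG)_{\Gamma}$. Modifications at $I$ points give in the same way functors $\frT_{V_{I}}:D_{\alpha}(T)\to D_{\alpha+\onu}(U'^{I}\times T)$, which commute with external products by complexes on $T$. They come with isomorphisms
\begin{equation}\label{fact T}
\begin{aligned}
\frT_{\triv}&\cong\Qlbar\boxtimes(-), &\qquad \frT_{V_{I}}\circ\frT_{V_{J}}&\cong\frT_{V_{I}\boxtimes V_{J}},\\
\Delta^{*}\frT_{V_{J}}&\cong\frT_{\Delta^{*}V_{J}}, & \gamma^{*}\frT_{V_{I}}&\cong\frT_{V^{\gamma}_{I}}.
\end{aligned}
\end{equation}
Here $\Delta$ stands for the diagonal maps attached to a surjection $J\to I$, and $V_{I}^{\gamma}$ is the twist of $V_{I}$ by $\gamma\in\Gamma$. These isomorphisms are functorial, unital and associative, and are compatible with one another, with composition of surjections and with multiplication in $\Gamma$; see \cite[\S2.4--2.7]{Ga}.

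\begin{defn}[{\cite[Definitions 4.3.2 and 4.3.5]{Y}}]\label{def:eigen}
A \emph{weak Hecke eigensheaf} $(\cA,\cF,\varphi)$ consists of the following.
\begin{enumerate}
\item An object $\cA_{\alpha}\in D_{\alpha}$ for each $\alpha$.
\item Additive functors $V_{I}\mapsto\cF_{V_{I},\alpha}$ from $\Rep(\dG^{I})$ to local systems on $U'^{I}$, with isomorphisms
\begin{equation}\label{fact F}
\begin{aligned}
\cF_{\triv,\alpha}&\cong\Qlbar, &\quad \cF_{V_{I},\alpha+\onu}\boxtimes\cF_{V_{J},\alpha}&\cong\cF_{V_{I}\boxtimes V_{J},\alpha},\\
\Delta^{*}\cF_{V_{J},\alpha}&\cong\cF_{\Delta^{*}V_{J},\alpha}, & \gamma^{*}\cF_{V_{I},\alpha}&\cong\cF_{V^{\gamma}_{I},\alpha}
\end{aligned}
\end{equation}
that obey the same compatibilities as \eqref{fact T}. Here $V_{J}$ has central character $\nu$.
\item Functorial isomorphisms $\varphi:\frT_{V_{J}}(\cA_{\alpha})\cong\cF_{V_{J},\alpha}\boxtimes\cA_{\alpha+\onu}$ which carry \eqref{fact T} to \eqref{fact F}.
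\end{enumerate}
\end{defn}

\section{The eigen local systems}\label{s:eigen}
We state the theorem in \S\ref{ss:statement}. In \S\ref{ss:formal} we construct the eigenvalues as lisse complexes. The Lefschetz argument is given in \S\ref{ss:Lef} and applied in \S\ref{ss:Schubert}.

\subsection{Statement}\label{ss:statement}

\subsubsection{Assumptions}\label{sss:ass}
For every $\alpha\in\xch(Z\dG)_{\Gamma}$ we require:
\begin{enumerate}
\item There is exactly one relevant orbit $O_{\alpha}=\bM\cdot\cE_{\alpha}$ in $\Bun^{+}_{\alpha}$.
\item The stabilizer $A_{\alpha}$ of $\cE_{\alpha}$ is finite.
\item The twisted group algebra $R_{\alpha}=\bigoplus_{a\in A_{\alpha}(k)}\cK_{a}$ has exactly one simple module $W_{\alpha}$ up to isomorphism.
\end{enumerate}
These are conditions (2)--(4) of \cite[\S4.4.1]{Y}. Condition (1) there is the hypothesis on the center that we omit.

\begin{theorem}\label{th:main}
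Suppose that \S\ref{sss:ass} holds. Then each $D_{\alpha}$ has exactly one irreducible perverse sheaf $\cA_{\alpha}$ up to isomorphism. These sheaves are part of a weak Hecke eigensheaf $(\cA,\cF,\varphi)$, and the local system $\cF_{V,\alpha}$ on $U'$ is semisimple for every $V\in\Rep(\dG)$ and every $\alpha$.
\end{theorem}

\subsection{Construction of the eigenvalues}\label{ss:formal}
Points with finite stabilizer are relevant, and they form an open substack by semicontinuity of the dimension of stabilizers. Therefore $j_{\alpha}:O_{\alpha}\incl\Bun^{+}_{\alpha}$ is open. The orbit map $\bM\to O_{\alpha}$ is an $A_{\alpha}$-torsor, so it is a finite universal homeomorphism followed by a finite \'etale cover. Let $\cL_{\alpha}$ be the equivariant local system on $O_{\alpha}$ with stalk $W_{\alpha}$ at $\cE_{\alpha}$. Its pullback to $\bM$ is $\cK\otimes W_{\alpha}$. Put
\begin{equation*}
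\cA_{\alpha}=j_{\alpha,!}\cL_{\alpha}[\dim\bM].
\end{equation*}

\begin{lemma}\label{l:equiv}
\begin{enumerate}
\item The map $j_{\alpha,!}\cL_{\alpha}\to j_{\alpha,*}\cL_{\alpha}$ is an isomorphism.
\item The functor $\cC\mapsto\cC\boxtimes\cA_{\alpha}$ is an equivalence $D^{b}_{c}(T)\isom D_{\alpha}(T)$.
\item The object $\cA_{\alpha}$ is the only irreducible perverse sheaf in $D_{\alpha}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be a cohomology group of the stalk of an equivariant complex at a point lying over $\cE\in\Bun^{+}_{\alpha}(k)$. Equivariance makes $N\otimes\cK|_{A_{\cE}}$ a constant sheaf, so $N=0$ unless $\cE$ is relevant. Thus all equivariant complexes vanish outside $T\times O_{\alpha}$. Applied to $j_{\alpha,*}\cL_{\alpha}$, this gives (1).

It also shows that $D_{\alpha}(T)$ is the category of equivariant complexes on $T\times O_{\alpha}$. Restriction to $T\times\{\cE_{\alpha}\}$ identifies these with constructible complexes of $R_{\alpha}$-modules on $T$. The algebra $R_{\alpha}$ is semisimple by Maschke's theorem, hence equal to $\End(W_{\alpha})$. Morita equivalence gives (2).

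By (1), $\cA_{\alpha}$ is perverse. By (2), every object of $D_{\alpha}$ is a sum of shifts of $\cA_{\alpha}$. This gives (3).
\end{proof}

\subsubsection{The complexes $\cF_{V_{I},\alpha}$}\label{sss:constr}
Let $V_{I}$ have central character $\nu$. By Lemma \ref{l:equiv}(2) there are a complex $\cF_{V_{I},\alpha}\in D^{b}_{c}(U'^{I})$ and an isomorphism
\begin{equation}\label{def F}
\varphi:\frT_{V_{I}}(\cA_{\alpha})\cong\cF_{V_{I},\alpha}\boxtimes\cA_{\alpha+\onu},
\end{equation}
unique up to unique isomorphism and functorial in $V_{I}$. We extend the definition to all $V_{I}$ by direct sums. Evaluate \eqref{fact T} on $\cA_{\alpha}$. Since the functors in Lemma \ref{l:equiv}(2) are fully faithful, the results come from unique isomorphisms \eqref{fact F}, and these inherit every compatibility of \eqref{fact T}.

Every irreducible representation of $\dG^{I}$ is an external product. By \eqref{fact F}, Theorem \ref{th:main} is therefore reduced to showing that $\cF_{V,\alpha}$ is a semisimple local system for irreducible $V\in\Rep(\dG)$. From now on we fix such a $V$, with central character $\nu$, and we write $\beta=\alpha+\onu$ and $\cF=\cF_{V,\alpha}$.

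\begin{lemma}\label{l:lisse}
The cohomology sheaves of $\cF$ are local systems.
\end{lemma}
\begin{proof}
Let $\cF'=\cF_{V^{*},\beta}$. Restricting \eqref{fact F} to the diagonal of $U'^{2}$, we obtain from the coevaluation and evaluation maps of $V$ two morphisms
\begin{equation*}
\Qlbar\to\cF_{V\otimes V^{*},\beta}\cong\cF\otimes\cF',\qquad \cF'\otimes\cF\cong\cF_{V^{*}\otimes V,\alpha}\to\Qlbar.
\end{equation*}
By associativity, the composite $\cF\to\cF\otimes\cF'\otimes\cF\to\cF$ is induced by $V\to V\otimes V^{*}\otimes V\to V$, so it is the identity. The same holds for $\cF'$. Hence $\cF'$ is dual to $\cF$ in the tensor category $D^{b}_{c}(U')$.

The specialization map from the stalk at a closed point to the geometric generic stalk is a morphism of tensor functors. Such a morphism is invertible on any object with a dual: its inverse on $\cF$ is the transpose of its value on $\cF'$. Finally, a constructible sheaf whose specialization maps are bijective is a local system.
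\end{proof}

It remains to show that the geometric generic stalk of $\cF$ is a semisimple Galois representation placed in degree zero.

\subsection{A vanishing Lefschetz operator}\label{ss:Lef}
We use the following form of the decomposition and relative hard Lefschetz theorems.

\begin{theorem}[Beilinson, Bernstein, Deligne, Gabber]\label{th:BBD}
Let $p:Y\to C$ be a projective morphism of varieties over $k$, with $Y$ irreducible, and let $\eta$ be the first Chern class of a $p$-ample line bundle. Let $\cQ$ be the intersection complex of $Y$ with coefficients in a local system of finite monodromy on a dense open subset. Then the perverse sheaves $\pH^{i}(p_{*}\cQ)$ are semisimple, and
\begin{equation*}
\eta^{i}:\pH^{-i}(p_{*}\cQ)\to\pH^{i}(p_{*}\cQ)(i)
\end{equation*}
is an isomorphism for all $i\geq0$.
\end{theorem}
The result holds for all semisimple perverse sheaves of geometric origin. See \cite[5.3.8, 5.4.10]{BBD} for finite fields and \cite[6.2.5, 6.2.10]{BBD} for the specialization argument, which is written out over an arbitrary ground field in \cite[\S4]{Zu}.

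\begin{prop}\label{p:Lef}
Let $p:Y\to C$ be a projective morphism from an irreducible variety onto a smooth curve. Let $j:Y^{\circ}\incl Y$ be open, let $\cL$ be a local system on $Y^{\circ}$, and put $\cP=\cL\otimes\IC_{Y^{\circ}}$. Assume that
\begin{enumerate}
\item[(a)] $j_{!}\cP\isom j_{*}\cP$;
\item[(b)] some $p$-ample line bundle is trivial on $Y^{\circ}$.
\end{enumerate}
If $\cL$ has finite monodromy, then $p_{*}j_{!}\cP$ is a semisimple perverse sheaf.
\end{prop}
\begin{proof}
By (a), $\cQ=j_{!}\cP$ is the middle extension of $\cP$, so Theorem \ref{th:BBD} applies to it. Let $\eta$ be the class of the line bundle in (b). Cup product with $\eta$ is an element of
\begin{equation*}
\Hom(j_{!}\cP,\cQ[2](1))=\Hom(\cP,\cP[2](1)),
\end{equation*}
and it is zero because $\eta|_{Y^{\circ}}=0$. For $i>0$ the isomorphism $\eta^{i}$ is then the zero map, so $\pH^{\pm i}(p_{*}\cQ)=0$. Hence $p_{*}\cQ=\pH^{0}(p_{*}\cQ)$, which is semisimple.
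\end{proof}

\subsection{The family of Schubert varieties}\label{ss:Schubert}
Let $\Hk_{V}\subset\Hk$ be the support of $\IC^{\Hk}_{V}$. Let $Y$ be the reduced fiber of $\hr:\Hk_{V}\to\Bun^{+}$ over $\cE_{\beta}$, with its projections
\begin{equation*}
\Bun^{+}_{\alpha}\xleftarrow{\ h\ }Y\xrightarrow{\ p\ }U'.
\end{equation*}
The map $p$ is an \'etale locally trivial fibration whose fiber is an affine Schubert variety. So $p$ is proper, $Y$ is irreducible, and $\IC^{\Hk}_{V}|_{Y}[1]=\IC_{Y}$. Let $j:Y^{\circ}=h^{-1}(O_{\alpha})\incl Y$, let $\cL$ be the pullback of $\cL_{\alpha}$ to $Y^{\circ}$, and put $\cP=\cL\otimes\IC_{Y^{\circ}}$. Restricting \eqref{def F} to $U'\times\{\cE_{\beta}\}$ and using proper base change, we get
\begin{equation}\label{formula}
\cF\otimes W_{\beta}[1]\cong p_{*}j_{!}\cP.
\end{equation}
The next two lemmas check conditions (a) and (b).

\begin{lemma}\label{l:clean}
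The map $j_{!}\cP\to j_{*}\cP$ is an isomorphism.
\end{lemma}
\begin{proof}
On a stack mapping to $\Bun^{+}$, call a complex \emph{clean} if it is both the $!$-extension and the $*$-extension of its restriction to the preimage of $O_{\alpha}$; on $\Hk_{V}$ we use the map $\hl$. This property is local for the smooth topology. By the K\"unneth formula it is neither gained nor lost on taking the external product with a nonzero complex.

Locally on $\Hk_{V}$, the complex $\cH=\hl^{*}\cA_{\alpha}\otimes\IC^{\Hk}_{V}$ is an external product with $\cA_{\alpha}$ as one factor. So $\cH$ is clean by Lemma \ref{l:equiv}(1). The action map $\bM\times Y\to\Hk_{V}$ is, up to nilpotents, the base change along $\hr$ of the orbit map of $\cE_{\beta}$. It is therefore \'etale up to a universal homeomorphism, and the pullback of $\cH$ under it is clean. That pullback is $\cK\boxtimes\cH|_{Y}$. Hence $\cH|_{Y}$, which is a shift of $j_{!}\cP$, is clean.
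\end{proof}

\subsubsection{The determinant line bundle}
Choose a model of $G$ over $X$ which is $\cG$ over $U$ and is given at each $y\in S$ by a parahoric subgroup containing $\bK_{y}$. A point $\cE\in\Bun^{+}$ induces a torsor under this model; let $\Ad(\cE)$ be its adjoint vector bundle. Define a line bundle $\cD$ on $\Bun^{+}$ by
\begin{equation*}
\cD_{\cE}=\det\textup{R}\Gamma(X,\Ad(\cE))^{-1}.
\end{equation*}

\begin{lemma}\label{l:det}
The line bundle $h^{*}\cD$ is $p$-ample, and a positive power of it is trivial on $Y^{\circ}$.
\end{lemma}
\begin{proof}
Central twists and changes of level structure do not alter $\Ad(\cE)$. So $\cD$ descends to $[\bM\backslash\Bun^{+}]$. On $[\bM\backslash O_{\alpha}]$, which is the classifying stack of $A_{\alpha}$, it is given by a character of the finite group scheme $A_{\alpha}$. This character has finite order, which proves the second claim.

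The first claim is standard; here is an argument valid in every characteristic. Since $p$ is proper, we may work on one fiber, which is a Schubert variety $Y_{x'}\subset\Gr$. Let $z$ be a local coordinate at $x$. A point $g\in Y_{x'}$ gives a lattice $L_{g}=\Ad(g)\frg[[z]]$, and there is an $n$ such that $z^{n}\frg[[z]]\subset L_{g}\subset z^{-n}\frg[[z]]$ for all $g\in Y_{x'}$. Thus $g\mapsto L_{g}/z^{n}\frg[[z]]$ is a morphism $f$ from $Y_{x'}$ to an ordinary Grassmannian. The exact sequence
\begin{equation*}
0\to\Ad(\cE_{\beta})(-nx)\to\Ad(h(g))\to L_{g}/z^{n}\frg[[z]]\to0
\end{equation*}
identifies $h^{*}\cD$ with the pullback under $f$ of the Pl\"ucker line bundle.

Suppose $L_{g_{1}}=L_{g_{2}}$, and write $g_{1}^{-1}g_{2}\in\GG(k[[z]])z^{\mu}\GG(k[[z]])$ for a coweight $\mu$. Then $\Ad(z^{\mu})$ carries $\frg[[z]]$ onto itself, so $\mu$ is orthogonal to all roots. Also $\mu$ lies in the coroot lattice, because $g_{1}$ and $g_{2}$ lie in the same component of $\Gr$. Hence $\mu=0$. So $f$ is proper and injective, therefore finite, and $h^{*}\cD$ is ample on $Y_{x'}$.
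\end{proof}

\subsubsection{Proof of Theorem \ref{th:main}}
Recall that $\cL_{\alpha}$ becomes $\cK\otimes W_{\alpha}$ on the finite cover $\bM\to O_{\alpha}$. If $\cK$ has finite order, then $\cL$ has finite monodromy. By Proposition \ref{p:Lef} and \eqref{formula}, $\cF[1]$ is a semisimple perverse sheaf. By Lemma \ref{l:lisse}, $\cF$ is a semisimple local system.

If $\cK$ has infinite order, it is still true that $\End(\cL)$ has finite monodromy. Moreover $\GG$-torsors over the field $k(U')$ are trivial \cite[\S8.6]{BS}. So the generic fiber of $p$ is a Schubert variety over that field, and its open cell shows that it is rational. We conclude as before, with Proposition \ref{p:inf} in place of Proposition \ref{p:Lef}. \qed

\appendix
\section{Rank one twists of infinite order}\label{a:inf}
We extend Proposition \ref{p:Lef} by placing $\cL$ in a family of local systems. Two sets of members are dense in the family: those of finite monodromy, and a set of Galois conjugates of $\cL$ up to twist.

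\subsection{Two dense sets of characters}
Let $E\subset\Qlbar$ be a finite extension of $\mathbb{Q}_{\ell}$, let $\Pi=\ZZ_{\ell}^{n}$, and let $\Lambda=\cO_{E}[[\Pi]]$. This is a power series ring in $n$ variables over $\cO_{E}$, and also the ring of $\cO_{E}$-valued measures on $\Pi$. A continuous character $\psi:\Pi\to\Qlbar^{\times}$ gives a homomorphism $\Lambda\to\Qlbar$, namely $f\mapsto f(\psi)=\int\psi\,df$. The next lemma is an elementary substitute for the main theorem of \cite{EK}.

\begin{lemma}\label{l:dense}
Let $f\in\Lambda$ be nonzero.
\begin{enumerate}
\item We have $f(\psi)\neq0$ for some $\psi$ of finite order.
\item Let $\chi:\Pi\to E^{\times}$ be an injective continuous character. Then every open subgroup of $\ZZ_{\ell}^{\times}$ contains an element $u$ with $f(\chi^{u})\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because the characters of finite order span the locally constant functions. For (2), let the subgroup contain $1+\ell^{m}\ZZ_{\ell}$ with $m\geq1$. The characters $\chi^{1+i\ell^{m}}$, for $i\geq0$, span the space $\chi\cdot E[\chi^{\ell^{m}}]$. The function $\chi^{\ell^{m}}$ embeds $\Pi$ as a compact subset of $E$. By Kaplansky's theorem \cite{Ka}, every continuous $E$-valued function on a compact subset of $E$ is a uniform limit of polynomials. So our span is dense in the continuous functions on $\Pi$, and $f$ cannot vanish on it.
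\end{proof}

\subsection{Deformation to finite monodromy}

\begin{prop}\label{p:inf}
Keep the notation and the conditions \textup{(a)}, \textup{(b)} of Proposition \ref{p:Lef}. Assume that $\End(\cL)$ has finite monodromy, and that the generic fiber of $p$ is rational over $K=k(C)$. Then the geometric generic stalk of $p_{*}j_{!}\cP$ is a semisimple representation of $\Gal_{K}$ placed in degree $-1$.
\end{prop}
\begin{proof}
We may assume that $Y^{\circ}$ is nonempty. We may also replace $Y$ by its normalization: direct image along the normalization map preserves the intersection complex, commutes with $j_{!}$ and $j_{*}$, and detects isomorphisms.

\emph{Step 1: the family.} Let $r$ be the rank of $\cL$. The character $\det\cL$ of $\pi_{1}(Y^{\circ})$ takes values in the unit group of an $\ell$-adic field, which is the product of a finite group and a group $\Pi\cong\ZZ_{\ell}^{n}$. Let $t:\pi_{1}(Y^{\circ})\to\Pi$ be its second component. Choose a continuous character $\chi$ of $\Pi$ whose $r^{\textup{th}}$ power is the inclusion $\Pi\subset\Qlbar^{\times}$; it is injective. Define $\cL_{1}$ by $\cL=\cL_{1}\otimes(\chi\circ t)$. Both $\End(\cL_{1})$ and $\det\cL_{1}$ have finite monodromy, hence so does $\cL_{1}$. For a character $\psi$ of $\Pi$ put
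\begin{equation*}
\cP_{\psi}=\cL_{1}\otimes(\psi\circ t)\otimes\IC_{Y^{\circ}},\qquad H_{\psi}=\upH^{*}_{c}(Y^{\circ}_{\overline{K}},\cP_{\psi}).
\end{equation*}
Call $\psi$ \emph{good} if $H_{\psi}$ is semisimple and concentrated in degree $-1$. We must show that $\chi$ is good.

\emph{Step 2: there is a nonzero $f\in\Lambda$ such that $\psi$ is good whenever $f(\psi)\neq0$.} Take $E$ large enough that $\chi$ and $\cP_{1}$ are defined over it. Let $\cP_{\Lambda}$ be the twist of an $\cO_{E}$-model of $\cP_{1}$ by $\pi_{1}(Y^{\circ})\to\Pi\subset\Lambda^{\times}$. We use the standard properties of constructible $\Lambda$-adic complexes (\cite[Theorem 6.3]{Ek}, \cite[Appendix A]{GL}). The stalks of such a complex are perfect and fall into finitely many isomorphism classes. The functors $j_{!},j_{*},p_{*}$ preserve constructibility and commute with derived specialization at any $\psi$.

By (a), the cone of $j_{!}\cP_{\Lambda}\to j_{*}\cP_{\Lambda}$ specializes to zero at $\chi$. By Nakayama's lemma its stalks vanish over $R=\Lambda[1/f]$ for some $f\neq0$. So $\cP_{\psi}$ satisfies (a) whenever $f(\psi)\neq0$.

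Let $H=\upH^{*}_{c}(Y^{\circ}_{\overline{K}},\cP_{\Lambda})\otimes_{\Lambda}R$, and let $B\subset\End_{R}(H)$ be the $R$-span of the image of $\Gal_{K}$. After replacing $f$ by a nonzero multiple, the graded pieces of $H$, the algebra $B$ and the quotient $\End_{R}(H)/B$ are free over $R$. For $f(\psi)\neq0$, the specialization of $H$ is then $H_{\psi}$, and that of $B$ is the span of $\Gal_{K}$ in $\End(H_{\psi})$. In characteristic zero, an algebra of matrices is semisimple if and only if the form $\Tr(bb')$ on it is nondegenerate. Hence $H_{\psi}$ is semisimple if and only if $\delta(\psi)\neq0$, where $\delta\in R$ is the discriminant of this form on $B$.

By Lemma \ref{l:dense}(1), there is a $\psi$ of finite order with $f(\psi)\neq0$. It is good by Proposition \ref{p:Lef}. Therefore $H$ is concentrated in degree $-1$ and $\delta\neq0$. Multiplying $f$ by a numerator of $\delta$ finishes this step.

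\emph{Step 3: for $u$ in an open subgroup of $\ZZ_{\ell}^{\times}$, the character $\chi$ is good if and only if $\chi^{u}$ is.} By rationality, $Y^{\circ}_{K}$ has a dense open subset $Z$ isomorphic to the locus $g_{1}\cdots g_{s}\neq0$ in an affine space over $K$, for some irreducible polynomials $g_{i}$. The Picard group of $Z$ is trivial, and its units are generated by $K^{\times}$ and the $g_{i}$. Write $\Pi$ additively and fix an isomorphism $\ZZ_{\ell}(1)\cong\ZZ_{\ell}$. Kummer theory then gives $t=t_{0}+t_{1}$ on $\pi_{1}(Y^{\circ}_{K})$, where $t_{0}$ factors through $\Gal_{K}$, and $t_{1}|_{Z}$ is a combination of the Kummer classes of the $g_{i}$ with coefficients in $\Pi$. Replacing $t$ by $t_{1}$ twists each $H_{\psi}$ by a character of $\Gal_{K}$. This does not affect goodness, so we make the replacement.

Choose a finitely generated subfield $k_{0}\subset k$ over which the following are defined: $p$, $Y^{\circ}$, $Z$, the $g_{i}$, and a finite Galois cover trivializing $\cL_{1}$ together with its group action. An element $\sigma\in\Aut(k/k_{0})$ acts compatibly on $K$ and $Y^{\circ}_{K}$, and preserves $\cP_{1}$ up to isomorphism. It fixes the $g_{i}$, so it multiplies $t_{1}|_{Z}$ by the unit $u\in\ZZ_{\ell}^{\times}$ through which it acts on $\ZZ_{\ell}(-1)$. The same holds for $t_{1}$ itself, since $\pi_{1}(Z)$ surjects onto $\pi_{1}(Y^{\circ}_{K})$ by normality. By transport of structure, $H_{\chi^{u}}$ and $H_{\chi}$ differ by an automorphism of $\Gal_{K}$. As $k_{0}$ is finitely generated, the units $u$ so obtained form an open subgroup of $\ZZ_{\ell}^{\times}$.

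By Lemma \ref{l:dense}(2), one of these units satisfies $f(\chi^{u})\neq0$. Then $\chi^{u}$ is good by Step 2, and $\chi$ is good by Step 3.
\end{proof}

\end{document}
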